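\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{a4wide}

\title{The cone conjecture for abelian fibrations\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\PP{\mathbf{P}}
\def\OO{\mathcal{O}}
\def\fa{\mathfrak{a}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\mult}{mult}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

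\begin{document}

\maketitle

In this paper we prove the Morrison--Kawamata cone conjecture for the nef cone of a degenerating family of abelian varieties in positive characteristic. Prendergast-Smith \cite{PS} proved the conjecture for a single abelian variety over any algebraically closed field. Kawamata's form of the conjecture asks for the same conclusion for a family $X \to S$ with relatively trivial canonical class. (Section \ref{sect-conj} has the statement.)

Two things change in a family. Automorphisms of the generic fibre act on $X$ only birationally, and curves in the special fibres cut new walls in the nef cone. In characteristic zero the minimal model program controls both effects. In characteristic $p$ that program is not available in high dimensions, and we use Seshadri constants and the Frobenius morphism in its place.

By a {\it Calabi--Yau fibration} we mean a surjective projective morphism $f:X \to S$ of quasi-projective varieties such that $X$ is smooth and some positive power of $\omega_X$ is the pullback of a line bundle on $S$. Our main theorem is the following.

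\begin{theorem} \label{theorem-main}
Let $X \to S$ be a Calabi--Yau fibration over an algebraically closed field of characteristic $p>0$. Suppose the geometric generic fibre is an abelian variety, or more generally a smooth variety which is the image of an abelian variety under a finite morphism. Then:

\noindent (1) The group $\Aut(X/S)$ acts on the effective nef cone $\Nef^e(X/S)$ with a rational polyhedral fundamental domain.

\noindent (2) Up to isomorphism over $S$, only finitely many Calabi--Yau fibrations over $S$ have the same generic fibre as $X$.
\end{theorem}

There is no restriction on $p$, on the dimensions of $X$ and $S$, or on the special fibres. When $S$ is a point and $X$ is abelian, part (1) is the theorem of \cite{PS} in characteristic $p$. That theorem is also the only thing we use about the covering abelian variety, so the proof gives more.

\begin{theorem} \label{theorem-general}
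Theorem \ref{theorem-main} remains true if the abelian variety is replaced by any variety of polyhedral type in the sense of Section \ref{sect-conj}. In particular, (1) and (2) hold whenever the geometric generic fibre is a smooth variety with one of the following properties:

(a) it satisfies the nef cone conjecture;

(b) it has dimension at most $2$;

(c) it is a finite image of a product of abelian varieties, K3 surfaces and Enriques surfaces.
\end{theorem}

The theorem of \cite{PS} was extended to \'etale quotients of complex abelian varieties by Monti--Quedo \cite{MQ}. Gachet \cite{Gachet} treated arbitrary finite quotients of such varieties, as well as torsors under abelian varieties over perfect fields. The generic fibre of a family in characteristic $p$ lives over an imperfect field; Corollary \ref{cor-generic} covers that case. In characteristic zero the relative conjecture has been studied by Kawamata \cite{Kawamata}, Li--Zhao \cite{LZ}, Li \cite{Li}, Moraga--Stark \cite{MS} and others; see \cite[Section 8]{EFGMS} for abelian fibrations and \cite{LiIII} for the latest results. Theorems \ref{theorem-main} and \ref{theorem-general} are positive characteristic counterparts of this work, for nef cones and smooth total spaces. We do not construct flops, and we do not prove the movable part of the relative conjecture.

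\section{The cone conjecture} \label{sect-conj}

Unless we say otherwise, the ground field $k$ is algebraically closed of characteristic $p>0$.

For a projective morphism $X \to S$, let $N^1(X/S)$ be the space of real Cartier divisors modulo those of degree zero on every curve in a fibre. It has finite dimension, and the classes of line bundles form a lattice in it. The words ample and nef are meant relative to $S$. The ample cone $\Amp(X/S)$ is the interior of the nef cone $\Nef(X/S)$, and $\Nef^e(X/S)$ consists of the nef classes of effective $\R$-divisors. We omit $S$ when it is the spectrum of a field. The nef part of the conjecture \cite{Morrison,Kawamata} reads as follows in our setting.

\begin{conjecture}[Morrison--Kawamata]
Let $X \to S$ be a Calabi--Yau fibration. There is a rational polyhedral cone $\Pi$ such that $\Nef^e(X/S)=\Aut(X/S)\cdot \Pi$, and such that $\Pi$ and $g^*\Pi$ have disjoint interiors unless $g$ acts trivially on $N^1(X/S)$.
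\end{conjecture}

For an open convex cone $\mathcal C$, write $\mathcal C_+$ for the convex hull of the rational points of its closure. Our fundamental domains come from \cite[Proposition 4.1, Application 4.14]{Looijenga}.

\begin{theorem}[Looijenga] \label{theorem-looijenga}
Let $\Lambda$ be a lattice, $\mathcal C \subset \Lambda\otimes\R$ an open convex cone whose closure contains no line, and $\Gamma \subset GL(\Lambda)$ a group preserving $\mathcal C$. The following are equivalent:

(a) there is a rational polyhedral cone $\Pi \subset \mathcal C_+$ with $\Gamma\cdot\Pi \supset \mathcal C$;

(b) $\Gamma$ has finitely many orbits on the extreme points of the convex hull of $\mathcal C\cap\Lambda$.

\noindent If they hold, then $\Gamma\cdot\Pi=\mathcal C_+$, and $\Gamma$ has a rational polyhedral fundamental domain on $\mathcal C_+$.
\end{theorem}

We say that a normal projective variety $Z$ over an algebraically closed field is {\it of polyhedral type} if it has two properties. First, every nef line bundle is numerically equivalent to an effective $\Q$-Cartier $\Q$-divisor. Second, condition (a) holds for $\Amp(Z)$ and some group $\Gamma$ which preserves the lattice, the ample cone and the form $D \mapsto D^{\dim Z}$. The group need not come from automorphisms.

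{\bf Examples.} By Theorem \ref{theorem-looijenga}, a variety satisfying the conclusion of the conjecture is of polyhedral type. This applies to abelian varieties \cite{PS} and to Enriques surfaces \cite{BMS}. A K3 surface in any characteristic is of polyhedral type, by Riemann--Roch and the lattice-theoretic part of Sterk's proof \cite{Sterk}, \cite[Chapter 8]{Huybrechts}. Here $\Gamma$ is the stabiliser of the nef cone in the orthogonal group of the Picard lattice.

A product of varieties of polyhedral type is again of that type if at most one factor has nonzero Albanese variety, since its nef cone is then the direct sum of those of the factors. Finally, hyperelliptic and quasi-hyperelliptic surfaces are finite images of $E\times E'$ or $E\times\PP^1$ with $E$, $E'$ elliptic \cite{BM}, hence finite images of abelian surfaces. So cases (a), (b) and (c) of Theorem \ref{theorem-general} follow from its first sentence.

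For an example of a fibration, let $E\to S$ be an elliptic surface with a section whose only singular fibre has type $I_m$, $m\geq 2$. Let $X$ be a projective small resolution of $E\times_S E$. The group $GL(2,\Z)$ acts on the generic fibre. The dual complex of the singular fibre is a triangulated torus, and only finitely many elements of $GL(2,\Z)$ preserve the triangulation. The others do not extend to automorphisms of $X$. So the automorphisms used in \cite{PS} may be almost entirely absent from $\Aut(X/S)$.

\section{Seshadri constants and walls of the nef cone} \label{sect-walls}

In this section we bound the walls of the nef cone in terms of multiplicities of divisors. The result stands in for the cone theorem for pairs, whose status in characteristic $p$ is discussed in \cite{Waldron}. The method combines differentiation of linear series, as in \cite{EKL,Nakamaye}, with Demailly's idea \cite{Demailly} of feeding separation of jets back into the positivity of the tangent bundle.

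Let $f:X \to S$ be a Calabi--Yau fibration, $n=\dim X$, and $L$ an ample $\Q$-divisor. For a closed point $s$ with $\dim X_s>0$, put
\begin{align*}
\eps(L,s)=\inf \frac{L\cdot C}{\mult_x C},
\end{align*}
the infimum being over all curves $C\subset X_s$ and points $x \in C$. This is a positive real number.

\begin{lemma} \label{lemma-tangent}
Let $\gamma:C\to X_s$ be a morphism from a smooth projective curve. Let $\Lambda$ be a line bundle on $C$ with a nonzero map $(\Sym^j\gamma^*\Omega_X)^\vee\to\Lambda$. Then
\begin{align*}
\deg\Lambda\geq -(2n+2)\,j\,\frac{\deg\gamma^*L}{\eps(L,s)}.
\end{align*}
\end{lemma}
{\bf Proof:} Put $\alpha=(2n+2)\deg\gamma^*L$. By rescaling $L$, it is enough to prove $\deg\Lambda\geq -j\alpha$ when $\eps(L,s)>1$. We first show that every subbundle $N\subset\gamma^*\Omega_X$ has degree at most $\alpha$. The quotient bundle $Q$ has $\deg Q=-\deg N$, because $\deg\gamma^*\omega_X=0$.

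Let $I$ be the ideal of the graph of $\gamma$ in $X\times C$, so that $I/I^2=\gamma^*\Omega_X$. Let $E$ be the exceptional divisor of the blow-up of $I$. Since $\eps(L,s)>1$, the divisor $L-E$ is ample on the fibres of the blow-up over $\{s\}\times C$. After shrinking $S$ to an affine neighbourhood of $s$, it is ample over $S\times C$. By Serre vanishing, for large divisible $m$ the map
\begin{align*}
H^0(X,2mL)\otimes\OO_C\longrightarrow \OO_{X\times C}(2mL)\otimes \OO/I^{2m}
\end{align*}
of sheaves on $C$ is surjective.

Define $J$ by $I^2\subset J\subset I$ and $J/I^2=N$. Then $J^m\supset I^{2m}$, so $\OO(2mL)\otimes\OO/J^m$ is globally generated on $C$. Take local coordinates $u_i$ and $w_i$ along the graph which lift bases of $Q$ and $N$. Then $J=(w)+(u)^2$, and $\OO/J^m$ has as a basis the monomials $u^aw^b$ with $|a|+2|b|<2m$. It is thus a vector bundle filtered by the bundles $\Sym^{i}Q\otimes\Sym^{i'}N$ with $i+2i'<2m$. Up to $o(m)$, each exponent $a_i$ has average $2m/(n+1)$, and each $b_i$ has average $m/(n+1)$. A globally generated bundle has nonnegative slope, so
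\begin{align*}
2m\deg\gamma^*L+\frac{m}{n+1}(2\deg Q+\deg N)+o(m)\geq 0 .
\end{align*}
This gives $\deg N\leq\alpha$.

So every quotient of $\gamma^*T_X$ has slope at least $-\alpha$. If $g$ is the genus of $C$, the twist of $\gamma^*T_X$ by a line bundle of degree $\lceil\alpha\rceil+2g$ is therefore globally generated. Hence $\gamma^*T_X$ is filtered by line bundles of degree at least $-\alpha-2g-1$. Products of $j$ of these filter $(\Sym^j\gamma^*\Omega_X)^\vee$, so $\deg\Lambda\geq -j(\alpha+2g+1)$. Now compose $\gamma$ with an $e$-fold Frobenius morphism. This multiplies $\deg\Lambda$ and $\alpha$ by $p^e$ and leaves $g$ unchanged. Let $e\to\infty$. QED

\medskip

The next result says that a small Seshadri constant is always explained by a subvariety of small degree.

\begin{proposition} \label{prop-seshadri}
Put $c_1=2^{n^2}(8n+8)^n$. There is a subvariety $V\subset X_s$ of some dimension $d\geq 1$ with $L^d\cdot V\leq c_1\,\eps(L,s)^d$.
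\end{proposition}
{\bf Proof:} Rescale so that $1<\eps(L,s)<2$. We need $V$ with $L^d\cdot V\leq c_1$. Choose a curve $C_0\subset X_s$ and a point $x$ with $L\cdot C_0<2\mult_xC_0$.

Extend $f$ to a morphism $\overline X\to\overline S$ of projective varieties, with $\overline X$ normal, so that $L$ extends to a relatively ample $\Q$-Cartier divisor. Adding a pullback from $\overline S$, we can assume that $L-2^nf^*H$ is ample on $\overline X$, with $H$ very ample on $\overline S$. For $\eta\in\{2,4,\ldots,2^n\}$, let $W_l(\eta)\subset H^0(\overline X,lL)$ be the space of sections of multiplicity at least $\eta l$ at $x$. We always take $l$ sufficiently divisible, so that the base locus $B(\eta)$ of this space does not depend on $l$. Then
\begin{align*}
C_0\subset B(2)\subset B(4)\subset\cdots\subset B(2^n)\subset X_s,
\end{align*}
where the last inclusion comes from the members of $|H|$ through $s$.

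If $\dim B(2^n)=n$, then $X_s=X$ and $W_l(2^n)=0$. Counting conditions gives $L^n\leq 2^{n^2}$, and we take $V=X$. Otherwise two consecutive loci $B(\eta/2)$ and $B(\eta)$ have the same dimension $d$, with $1\leq d<n$. Let $V$ be a common component of dimension $d$. Write $\fa_l$ for the base ideal of $W_l(\eta)$, and put $m=l/(8n+8)$.

We claim that $\fa_l$ vanishes to order greater than $m$ along $V$. Suppose not. Let $\fa'\supset\fa_l$ be the ideal obtained by applying all differential operators $\OO_X(lL)\to\OO_X$ of order at most $m$ to $W_l(\eta)$. Divided derivatives are included, and $\fa'$ is the unit ideal away from $X_s$. Then $\fa'$ does not vanish along $V$, and it has order at least $\eta l-m$ at $x$. Let $G'$ be the divisor defined by $\fa'$ on its normalised blow-up.

The sheaf of these operators is filtered by the bundles $(\Sym^j\Omega_X)^\vee(-lL)$ with $j\leq m$. Since $l+(2n+2)m=5l/4$, Lemma \ref{lemma-tangent} shows that $\frac54lL-G'$ is nonnegative on curves lying over $X_s$. On any other curve $lL-G'$ is already nonnegative, because $\fa_l\subset\fa'$ and $B(\eta)\subset X_s$. So $\frac54 lL-G'$ is nef on the blow-up, and $\frac32lL-G'$ is ample. For large $i$ we get a section of $\frac32ilL$ which does not vanish on $V$ and has multiplicity at least $i(\eta l-m)\geq\frac\eta2\cdot\frac32il$ at $x$. This contradicts $V\subset B(\eta/2)$ and proves the claim.

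Now let $G_l$ be the divisor defined by $\fa_l$ on its blow-up, so that $lL-G_l$ is nef. The zero set of $\fa_l$ has dimension $d$. By the claim, the Samuel multiplicity of $\fa_l$ along $V$ is at least $m^{n-d}$. Hence, by \cite[Section 4.3]{Fulton},
\begin{align*}
(lL-G_l)^n\leq (lL)^d\cdot(lL-G_l)^{n-d}\leq l^nL^n-m^{n-d}\,l^d\,(L^d\cdot V).
\end{align*}
On the other hand $\limsup\,(lL-G_l)^n/l^n\geq L^n-\eta^n$. This is trivial if $L^n\leq\eta^n$. If $L^n>\eta^n$, the divisor $L-\eta E$ on the blow-up of $x$ has volume at least $L^n-\eta^n$. Fujita's approximation theorem, valid in characteristic $p$ by \cite{Takagi}, says that this volume is the limit of the normalised self-intersections of the moving parts. Comparing the two inequalities gives $L^d\cdot V\leq\eta^n(8n+8)^{n-d}\leq c_1$. QED

\begin{corollary} \label{cor-veryample}
Let $Y$ be a smooth projective variety of dimension $n$ with torsion canonical bundle. For every ample line bundle $L$ on $Y$ and every integer $m>2nc_1$, the bundle $mL$ is very ample.
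\end{corollary}
{\bf Proof:} Take $S$ to be a point. Since $L^d\cdot V\geq1$, all Seshadri constants of $L$ are at least $1/c_1$. Musta\c t\u a and Schwede \cite{MuS} proved that $K_Y+M$ is very ample if $M$ is ample with Seshadri constant greater than $2n$ at every point. Apply this to $M=mL-K_Y$. QED

\medskip

A {\it wall} of $X$ is a nonzero linear form $\ell$, nonnegative on $\Nef(X/S)$, which is up to scale the only such form vanishing at some boundary point of the cone. The nef cone is cut out by its walls \cite[Theorem 18.8]{Rockafellar}. When a wall is proportional to a rational form, we call it rational and scale it to map the lattice onto $\Z$.

Say that a class $D\in N^1(X/S)$ {\it has multiplicity at most $\mu$} if, for each closed point $y\in X$, it is a limit of classes of effective $\R$-divisors of multiplicity at most $\mu$ at $y$. The divisors may depend on $y$.

\begin{theorem} \label{theorem-walls}
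Put $c_2=c_1(6n+6)^n$. Suppose that $D$ has multiplicity at most $\mu$, where $\mu>0$, and that $\ell$ is a wall with $\ell(D)<0$. Then $\ell$ is rational and $\ell(D)\ge -c_2\mu$.
\end{theorem}
{\bf Proof:} We can assume $\mu=1$. Suppose a prime divisor $\Delta$ has multiplicity $j$ along a curve $C\subset X_s$ with normalisation $\gamma$. The leading term of its equation is a nonzero map $(\Sym^j\gamma^*\Omega_X)^\vee\to\gamma^*\OO(\Delta)$. Apply Lemma \ref{lemma-tangent}, then take sums and limits. For every ample $\Q$-divisor $L$ we get
\begin{align} \label{eq-mult}
D\cdot C\geq-(2n+2)\,\frac{L\cdot C}{\eps(L,s)}.
\end{align}

Let $M$ be a boundary point of the nef cone at which $\ell$ is the only supporting form. Since $\ell(-D)>0$, we can scale $M$ so that $H=M-D$ is ample. For $t>0$, choose a $\Q$-divisor $L$ such that $L-M-tH$ and $M+2tH-L$ are ample. The class $D+L/3t$ is not nef, since adding an ample class to it gives $(1+1/3t)M-H/3$. By (\ref{eq-mult}) there is an $s$ with $\eps(L,s)<(6n+6)t$. Proposition \ref{prop-seshadri} gives a subvariety $V_t$ of a fibre, of dimension $d=d(t)$, with $(M+tH)^d\cdot V_t\leq c_2t^d$. Expanding,
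\begin{align*}
H^d\cdot V_t\leq c_2,\qquad M\cdot H^{d-1}\cdot V_t\leq c_2t .
\end{align*}

Fix a very ample $H_0$. The effective integral $1$-cycles $H_0^{d-1}\cdot V_t$ have bounded degree, so they lie in finitely many numerical classes. Their degrees against $M$ tend to $0$ with $t$. So some $V=V_t$ has $M\cdot H_0^{d-1}\cdot V=0$. As $M$ is nef, it has degree zero on every curve in $V$. Each such curve is a supporting form at $M$, hence a multiple of $\ell$. Thus $\ell$ is rational.

Choose an integral class $D_0$ with $\ell(D_0)=1$. On $V$ we have $H\equiv\ell(H)D_0$, so $D_0^d\cdot V$ is a positive integer and $\ell(H)^d\leq H^d\cdot V\leq c_2$. Finally $\ell(H)=-\ell(D)$. QED

\medskip

Given effective divisors $D_1,\ldots,D_r$ on $X$ and $t\in\R^r$, we write $D_t=\sum t_iD_i$.

\begin{corollary} \label{cor-polyhedral}
The cone $\{t\in\R^r_{\geq0}\mid D_t\text{ is nef}\}$ is rational polyhedral. In particular $\Nef^e(X/S)\subset\Amp(X/S)_+$.
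\end{corollary}
{\bf Proof:} Walls which are nonnegative on every $D_i$ impose no condition. For the others, $(\ell(D_1),\ldots,\ell(D_r))$ is an integer vector with entries bounded below. By Dickson's lemma the set of these vectors has finitely many minimal elements for the coordinatewise order, and the minimal ones suffice to define the cone. QED

\section{Frobenius and finiteness of models} \label{sect-models}

In this section we show that a polyhedral cone of effective divisors meets the ample cones of only finitely many smooth models. Throughout, $q=p^e$, $F$ is the absolute Frobenius, and $\Tr:F^e_*\omega\to\omega$ is its trace.

We begin with an estimate for orders of poles, which we will use twice. It is a version of the bootstrap argument of Viehweg \cite{Viehweg} and Popa--Schnell \cite{PoS}, with the trace replacing vanishing theorems as in \cite{Patakfalvi}.

For this estimate $k$ may be any perfect field of characteristic $p$, and $\omega$ always means top-degree forms over $k$. Let $R$ be either the coordinate ring or the function field of a closed subvariety $S_0\subset\mathbf A^N$. Let $\overline Y$ be a normal variety, not necessarily proper, with a dominant morphism to the closure of $S_0$ in $\PP^N$. Write $H_\infty$ for the pullback of the hyperplane at infinity. Let $Y$ be a regular integral scheme of dimension $d$, projective over $R$, and isomorphic in codimension $1$ to the base change of $\overline Y$ to $\Spec R$. Assume that $\omega_Y^\iota$ is trivial for some $\iota\geq1$.

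For a Weil divisor $D$ on $\overline Y$, every section of $D$ on $Y$ is an $R$-multiple of a section of some $D+tH_\infty$ on $\overline Y$. In particular there are a generator $\theta$ of $\omega_Y^\iota$ and an integer $h\ge0$ with $\operatorname{div}\theta\leq\iota hH_\infty$ on $\overline Y$. Put $c_3=N+h+1$. Suppose $D$ is ample on $Y$. Let $a(D)<+\infty$ be the infimum of the rational numbers $a$ such that, for some $j>0$, the sections of $j(D+aH_\infty)$ on $\overline Y$ generate $\OO_Y(jD)$.

\begin{lemma} \label{lemma-poles}
Suppose $D$ is very ample on $Y$, and put $w=\iota(d+2)$.

\noindent (1) If $a>a(D)$ and $t\geq wa+\iota c_3$ is an integer, the sections of $wD+tH_\infty$ on $\overline Y$ embed $Y$ over $R$.

\noindent (2) Let $b\in\Q$ and $\mu\geq1$. Suppose $D+bH_\infty$ is $\Q$-linearly equivalent on $\overline Y$ to an effective $\Q$-divisor of multiplicity at most $\mu$ at every point of $Y$. Then $a(D)\leq b+2\mu c_3$.
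\end{lemma}
{\bf Proof:} In case (2), let $g$ be a section of $j(D+bH_\infty)$ defining $j$ times the given divisor, and put $c=1/2\mu$ and $u=\lfloor cq/j\rfloor$. In case (1) put $b=c=u=0$ and $g=j=1$. For $m\geq d+1$ and $l=qm-uj$, consider
\begin{align*}
F^e_*\big(\omega_Y(lD)\big)\longrightarrow\omega_Y(mD),\qquad\sigma\mapsto\Tr(g^u\sigma).
\end{align*}
At each point $y$ the section $g^u$ has multiplicity less than $q$, so it does not lie in $\mathfrak m_y^{[q]}$. Hence the map is surjective. For large $q$ its source is $0$-regular with respect to $D$, by Serre vanishing, and so globally generated. The image $V_m$ of the map on global sections therefore generates $\omega_Y(mD)$. Moreover $V_{d+2}\supset V_{d+1}\cdot H^0(Y,D)$, so $V_{d+2}$ embeds $Y$. From now on $m=d+2$.

Fix a rational $a>a(D)$, and finitely many sections of a multiple of $D+aH_\infty$ with no common zero on $Y$. The module $\bigoplus_{l\ge0} H^0(Y,\omega_Y(lD))$ is finite over the $R$-algebra they generate. So its part of degree $l$ is generated over $R$ by sections of $\omega_{\overline Y}(lD+tH_\infty)$ with $t\leq la+O(1)$. The monomials in the coordinates of $\mathbf A^N$ with exponents less than $q$ generate $R$ over $R^q$. So the same module is generated over $R^q$ by such sections with $t\leq la+Nq+O(1)$.

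Multiply these sections by $g^u$ and take traces. For large $q$ we find that $V_m$ is generated over $R$ by sections of $\omega_{\overline Y}(mD+t'H_\infty)$, where $t'$ is the least integer greater than $(m-c)a+cb+N$. Products of $\iota$ of them, divided by $\theta$, are sections of $wD+\iota(t'+h)H_\infty$ which embed $Y$. With $c=0$ this proves (1). In case (2) it gives
\begin{align*}
m\,a(D)\leq(m-c)a+cb+c_3 .
\end{align*}
If $a(D)=-\infty$ there is nothing to prove. Otherwise let $a$ decrease to $a(D)$. QED

\medskip

We return to a Calabi--Yau fibration $X\to S$ of dimension $n$ over an algebraically closed field. A {\it model} of $X$ is a Calabi--Yau fibration $X'\to S$ with a birational map to $X$ over $S$. Two models are identified if the induced map between them is an isomorphism.

Let $v$ run over the divisorial valuations with centre on $X$. Regular pluricanonical forms are birational invariants of smooth varieties proper over $S$. So, locally on $S$, a generator $\theta$ of $\omega_X^\iota$ also generates $\omega_{X'}^\iota$. The log discrepancy $A(v)=1+v(\theta)/\iota$ is therefore the same on all models. It equals $1$ exactly when $v$ is a prime divisor on the model, so all models are isomorphic in codimension $1$.

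We identify their divisors, and write $v(D,X')$ for the order of $v$ on a local equation of $D$ on $X'$. The negativity lemma \cite[Lemma 3.39]{KM}, which holds in every characteristic, gives
\begin{align} \label{eq-negativity}
v(D,X')\leq v(D,X)\quad\text{if $D$ is nef on $X'$.}
\end{align}
Applying this to $\pm D$ shows that the spaces $N^1(X'/S)$ are identified as well.

We also need the test ideal $\tau(\fa^\lambda)$ of a nonzero ideal $\fa$ on $X$. It is defined by $\tau(\fa^\lambda)\,\omega_X=\Tr(F^e_*(\fa^{\lceil\lambda q\rceil}\omega_X))$ for all large $q$ \cite{BlMS}, and it satisfies
\begin{align} \label{eq-test}
\lambda v(\fa)-A(v)\leq v(\tau(\fa^\lambda))\leq\lambda v(\fa).
\end{align}
The first inequality holds because the trace preserves forms with logarithmic poles along $v$. The second follows from $\fa^{\lceil\lambda q\rceil}\subset\tau(\fa^\lambda)^{[q]}$. If an effective divisor $D$ has multiplicity at most $\mu$ at every point, its test ideal is trivial for $\lambda<1/\mu$, and so $v(D,X)\leq\mu A(v)$.

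\begin{theorem} \label{theorem-models}
Let $D_1,\ldots,D_r$ be effective divisors on $X$. Only finitely many models of $X$ carry an ample divisor of the form $D_t$ with $t\in\R^r_{\geq0}$.
\end{theorem}
{\bf Proof:} We use Shokurov's induction on polytopes, as in \cite[Section 7]{BCHM}. That argument starts from a minimal model of a limit divisor. Step 2 supplies one by means of a descending chain of test ideals, a device from \cite{Mustata}.

A model is determined by its restrictions to a finite open cover of $S$. So assume that $S$ is affine and $\omega_X^\iota$ is trivial. Let $\Sigma=\{t\geq0\mid\sum t_i=1\}$. We prove, by induction on the dimension of a polytope $Q\subset\Sigma$, that only finitely many models carry an ample $D_t$ with $t\in Q$.

Two models with a common ample class have a common ample $\Q$-divisor, so they coincide. This settles the case of a point. In general, suppose there are distinct models $X_m$ and points $t_m\in Q$ with $D_{t_m}$ ample on $X_m$. We can assume that $t_m\to t_0$ and $t_m\neq t_0$.

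{\it Step 1: a gap.} Let $\mu\geq1$ bound the multiplicities of the $D_i$ on $X$. The order of vanishing at a closed point of $X_m$ is a valuation with $A(v)=n$. So (\ref{eq-negativity}) gives
\begin{align} \label{eq-multmodel}
\mult_y D_t\leq n\mu\quad\text{for all $y\in X_m$, if $t\in\Sigma$ and $D_t$ is nef on $X_m$.}
\end{align}
Hence those $D_i$ which occur in $D_{t_0}$ have uniformly bounded multiplicities on $X_m$ for large $m$. By Theorem \ref{theorem-walls}, the rational walls of these models take integer values on those $D_i$ which are uniformly bounded below. So there is a $\delta_0>0$ such that, for large $m$ and every rational wall $\ell$ of $X_m$,
\begin{align} \label{eq-gap}
\ell(D_{t_0})=0\quad\text{or}\quad|\ell(D_{t_0})|\geq\delta_0 .
\end{align}

{\it Step 2: $D_{t_0}$ is nef on $X_m$ for large $m$.} For this step only, move the $t_m$ slightly in $\Sigma$ to make them rational. Embed $S$ in $\mathbf A^N$. Choose a normal projective compactification $\overline X$ of $X$, mapping to $\PP^N$, on which the $D_i$ extend to effective Cartier divisors. Apply Lemma \ref{lemma-poles}(2) to a very ample multiple of $D_{t_m}$, with $Y=X_m$, $\overline Y=\overline X$ and $b=0$. By (\ref{eq-multmodel}) we get $a(D_{t_m})\leq 2n\mu c_3$, where $c_3$ does not depend on $m$.

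Fix an integer $a>2n\mu c_3$ and put $D_m^+=D_{t_m}+aH_\infty$. For some $j=j(m)$, the space $W_m=H^0(\overline X,jD_m^+)$ generates $jD_{t_m}$ on $X_m$. Its base ideal $\fa_m$ on $X$ therefore satisfies
\begin{align*}
v(\fa_m)/j=N_m(v):=v(D_{t_m},X)-v(D_{t_m},X_m).
\end{align*}

Fix an integer $\lambda>2nc_2/\delta_0$ and put $\tau_m=\tau(\fa_m^{\lambda/j})$. Let $H$ be very ample on $\overline X$. Choose a Cartier divisor $G$ such that $G-\lambda D_m^+-nH$ is ample on $\overline X$ for all $m$. With $u=\lceil\lambda q/j\rceil$ and $q$ large, the sheaf $\tau_m\,\omega_X(G)$ is the image on $X$ of the map
\begin{align*}
W_m^{\otimes u}\otimes F^e_*\big(\omega_{\overline X}(qG-ujD_m^+)\big)\longrightarrow\omega_{\overline X}(G)
\end{align*}
given by multiplication and trace. For large $q$ the source is $0$-regular with respect to $H$. So every $\tau_m\,\omega_X(G)$ is generated by a subspace of the fixed finite-dimensional space $H^0(\overline X,\omega_{\overline X}(G))$. It follows that the descending chain of ideals $\sum_{m'\geq m}\tau_{m'}$ is eventually constant.

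Take $m$ in the range where it is constant, and let $v$ be the order of vanishing at a closed point $y\in X_m$. There are arbitrarily large $m'$ with $v(\tau_{m'})\leq v(\tau_m)$. For these, (\ref{eq-test}) gives $N_{m'}(v)\leq N_m(v)+n/\lambda$. A general element of $W_{m'}$ defines an effective $\Q$-divisor on $X_m$ in the class of $D_{t_{m'}}$. Its multiplicity at $y$ is
\begin{align*}
v(D_{t_{m'}},X_m)-v(D_{t_{m'}},X_{m'})
\leq v(D_{t_{m'}}-D_{t_m},X_m)-v(D_{t_{m'}}-D_{t_m},X)+n/\lambda .
\end{align*}
We have $D_{t_0}-D_{t_m}\leq\delta_mD_{t_m}$ as divisors, for positive numbers $\delta_m\to0$. So, by (\ref{eq-multmodel}), the limit of the right side as $m'\to\infty$ is at most
\begin{align*}
n\mu\,\delta_m+n\mu\,\|t_0-t_m\|_1+n/\lambda .
\end{align*}
This bound does not depend on $y$, and it is less than $2n/\lambda$ for large $m$. Thus the class $D_{t_0}$ has multiplicity at most $2n/\lambda$ on $X_m$. By Theorem \ref{theorem-walls}, a wall of $X_m$ negative on $D_{t_0}$ would be rational with $-\delta_0<\ell(D_{t_0})<0$. This is excluded by (\ref{eq-gap}).

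{\it Step 3: moving away from $t_0$.} Replace $X$ by one of the $X_m$, so that $D_{t_0}$ is nef on $X$, and enlarge $\mu$ accordingly. By (\ref{eq-negativity}) in both directions, $v(D_{t_0},X_m)=v(D_{t_0},X)$ for large $m$.

Let $u_m$ be the point where the ray from $t_0$ through $t_m$ leaves $Q$. It lies on a facet not containing $t_0$, so $t_m=t_0+s_m(u_m-t_0)$ with $s_m\to0$. Applying (\ref{eq-negativity}) to $D_{t_m}$ now gives $v(D_{u_m},X_m)\leq v(D_{u_m},X)$. So $D_{u_m}$ has multiplicity at most $n\mu$ on $X_m$.

Let $\ell$ be a wall of $X_m$ which is negative on some $D_i$, hence rational. If $\ell(D_{t_0})=0$, then $\ell(D_{u_m})>0$. Otherwise $\ell(D_{t_0})\geq\delta_0$ and $\ell(D_{u_m})\geq-c_2n\mu$. So there is a $\delta>0$, independent of $m$, such that the point $t_0+2\delta(u_m-t_0)$ gives a nef divisor on $X_m$. Once $s_m<\delta$, the point $t_0+\delta(u_m-t_0)$ lies between that point and $t_m$, so it gives an ample divisor. These points lie in finitely many polytopes of dimension $\dim Q-1$. This contradicts the induction hypothesis. QED Theorem \ref{theorem-models}

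\section{The automorphism group of the generic fibre} \label{sect-generic}

In this section we produce automorphisms of the generic fibre over its own field of definition. Let $K$ be any field of characteristic $p$. Let $Y$ be a smooth projective geometrically connected variety over $K$, of dimension $d\geq1$, with $\omega_Y^\iota$ trivial. We write $\Aut(Y)$ for its group of $K$-automorphisms.

The first result is analogous to theorems of Narasimhan--Nori \cite{NN} for abelian varieties and of Serebrennikov \cite{Serebrennikov} over the complex numbers. We prove it by bounding the heights of Hilbert points, using Viehweg's determinant trick \cite{Viehweg}.

\begin{theorem} \label{theorem-finite}
Suppose $K$ is finitely generated over $\mathbf F_p$. For each $\delta$, the ample line bundles $L$ on $Y$ with $L^d\leq\delta$ lie in finitely many $\Aut(Y)$-orbits in $\Pic(Y)\otimes\Q$.
\end{theorem}
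{\bf Proof:} By Corollary \ref{cor-veryample} we can assume the $L$ are very ample. Put $w=\iota(d+2)$. We will embed $Y$ in some $\PP^\nu_K$ by a subsystem of $|wL|$, in such a way that only finitely many images occur. This suffices, since two embeddings with the same image differ by an automorphism.

Both $\nu$ and the degree of the image are bounded. Geometrically integral subvarieties of $\PP^\nu$ of bounded degree form a bounded family \cite{Kleiman}, which settles the case of finite $K$. In general, boundedness gives a fixed $j$ such that, in any of these embeddings, the forms of degree $j$ cut out $Y$ and map onto $H^0(Y,jwL)$. The dimension $r$ of the last space is bounded, so we can assume that it is fixed.

Let $T\subset\PP^N$ be a normal projective variety over $\mathbf F_p$ with function field $K$. Choose a normal projective model of $Y$ over $T$. It is flat over a smooth open set $U\subset T$ whose complement has codimension at least $2$. Let $\pi:\mathcal Y\to U$ be the regular locus of the part over $U$.

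Extend $L$ to a line bundle $\mathcal L$ on $\mathcal Y$. The sheaf $E=\pi_*(jw\mathcal L)$ is coherent and torsion-free of rank $r$. The group $\Pic(U)=\Cl(T)$ is finitely generated, by a theorem of Roquette (see \cite{Kahn}). Twisting $\mathcal L$ by $\Pic(U)$ changes $\det E$ by an arbitrary element of $jwr\Pic(U)$. So we can assume that $\det E$ lies in a fixed finite set. In particular $(\det E)(t_0H_\infty)$ has a nonzero section for a fixed $t_0$.

Let $\mathcal Y_r$ be the normalisation of the $r$-fold fibre product of $\mathcal Y$ over $U$. Let $\mathcal M$ be the sum of the $r$ pullbacks of $\mathcal L$. The generic fibre $Y^r$ is smooth with $\omega^\iota$ trivial, and $\mathcal M$ is very ample on it of bounded degree. Where $E$ is locally free, antisymmetrisation $\det E\to E^{\otimes r}$ gives a nonzero map from the pullback of $\det E$ to $jw\mathcal M$. It extends over the rest of $\mathcal Y_r$, which has codimension at least $2$ by flatness.

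So $jw\mathcal M+t_0H_\infty$ has a nonzero section. Its multiplicities on $Y^r$ are bounded by its degree. By Lemma \ref{lemma-poles}(2), with $R=K$, the number $a(\mathcal M)$ is bounded above independently of $L$. The diagonal lifts to a morphism $\mathcal Y\to\mathcal Y_r$, so $a(\mathcal L)\leq a(\mathcal M)/r$. By Lemma \ref{lemma-poles}(1) there are $K$-linearly independent sections $x_0,\ldots,x_\nu$ of $w\mathcal L+t_1H_\infty$ which embed $Y$, with $t_1$ fixed.

The monomials of degree $j$ in the $x_i$ are sections of $E(jt_1H_\infty)$. Their $r$-fold exterior products lie in
\begin{align*}
H^0\big(U,(\det E)(rjt_1H_\infty)\big),
\end{align*}
which is a finite set. These products are the Pl\"ucker coordinates of the quotient $\Sym^jK^{\nu+1}\to H^0(Y,jwL)$, and that quotient determines the image of $Y$. QED

\medskip

Now $K$ is arbitrary again.

\begin{corollary} \label{cor-generic}
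Suppose there is a finite surjective morphism $Z\to Y_{\overline K}$ with $Z$ of polyhedral type. Then $\Aut(Y)$ acts on $\Amp(Y)_+$ with a rational polyhedral fundamental domain, which is spanned by classes of effective divisors.
\end{corollary}
{\bf Proof:} Pullback identifies $N^1(Y)$ with the Galois invariants in $N^1(Y_{\overline K})$, and so with a subspace of $N^1(Z)$. Define a rational linear projection $\rho:N^1(Z)\to N^1(Y)$ by taking the norm, dividing by the degree, and averaging over the Galois action. It preserves effective classes. Norms of ample bundles are ample, so it preserves nef classes. It takes a nonzero nef class to a nonzero class, as one sees by intersecting with a power of an ample class on $Y$. Choose $N>0$ such that $N\rho$ takes integral classes to integral classes.

Let $\Gamma$ and $\Pi$ be as in the definition of polyhedral type, and let $z_1,\ldots,z_r$ be nonzero integral generators of $\Pi$. Let $L$ be an extreme point of the convex hull of the ample integral classes on $Y$. On $Z$ we can write $L=\sum t_i\gamma z_i$ with $\gamma\in\Gamma$ and $t_i\geq0$.

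If some $t_i>N$, put $x=N\rho(\gamma z_i)$. This is a nonzero nef integral class, and $(N/t_i)L-x$ is nef. So $L+x$ and $L-x$ are both ample, which is impossible for an extreme point. Hence all $t_i\leq N$, and $L^d\leq(N\sum z_i)^d$.

The variety $Y$, a trivialisation of $\omega_Y^\iota$, and generators of the lattice in $N^1(Y)$ are defined over a finitely generated subfield. By Theorem \ref{theorem-finite} the extreme points lie in finitely many orbits, so Theorem \ref{theorem-looijenga} gives the fundamental domain. Its generators are rational nef classes. They are effective on $Z$, and hence on $Y$. QED

\medskip

Numerically trivial bundles on the generic fibre need not be numerically trivial on the special fibres, so we must be able to move them too.

Since $Y_{\overline K}$ has a nonzero plurigenus, it is not ruled. So no smooth connected affine group acts nontrivially on it \cite{Matsumura}, and the identity component of the automorphism scheme of $Y$ is proper. The reduced subscheme of a proper connected group scheme over any field is an abelian variety \cite[Lemma 3.3.7]{Brion}. Let $B$ and $P$ be the abelian varieties over $K$ obtained in this way from the automorphism scheme and the Picard scheme. A line bundle $L$ defines a homomorphism
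\begin{align*}
\phi_L:B\to P,\qquad b\mapsto b^*L-L .
\end{align*}
It is additive in $L$ and depends only on the numerical class. So $\phi_\xi\in\Hom(B,P)\otimes\R$ is defined for all $\xi\in N^1(Y)$. For results related to the next one, under hypotheses on the Frobenius, see \cite{PZ,EP}.

\begin{corollary} \label{cor-translations}
For every $\xi\in\Amp(Y)$, the map $\phi_\xi:B(K)\otimes\R\to P(K)\otimes\R$ is bijective.
\end{corollary}
{\bf Proof:} First we show that $\phi_L$ is surjective for an ample line bundle $L$. This is a geometric statement, so we can assume that $K$ is finitely generated and $Y(K)\neq\emptyset$. The generic point of $P$ is a line bundle $M$ on $Y_{K(P)}$. By Theorem \ref{theorem-finite}, infinitely many of the bundles $L+iM$, $i\in\Z$, lie in one orbit modulo torsion. The automorphisms relating them fix the numerical class of $L$, so they lie in finitely many components of the automorphism scheme. Therefore some geometric point $b$ of $B$ takes $L+iM$ to $L+i'M$ modulo torsion, with $i\neq i'$. Since $b^*M=M$, the image of $\phi_L$ contains a nonzero multiple of the generic point of $P$. So it is all of $P$.

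Over $\overline K$, an orbit map $B\to Y$ is finite, because the stabiliser of a point under a faithful action is affine. Compose $\phi_\xi$ with the pullback $P\to\widehat B$ along this map. The result is the usual map attached to an ample real class on $B$, which is invertible in $\Hom(B,\widehat B)\otimes\R$ \cite[Section 4]{PS}. Taking $\xi=L$ shows that $\phi_L$ and $P\to\widehat B$ are isogenies. In general, $\phi_L^{-1}\phi_\xi$ is then a unit of the finite-dimensional algebra $\End(B_{\overline K})\otimes\R$. So it is a unit of the subalgebra $\End(B)\otimes\R$, and the result follows. QED

\section{The N\'eron--Severi space of a fibration}

It remains to put the pieces together. Let $X\to S$ be a Calabi--Yau fibration, with generic fibre $Y$ over $K=k(S)$. Assume that $Y_{\overline K}$ is a smooth variety and a finite image of a variety of polyhedral type. An element of $\Aut(Y)$ is a birational self-map of $X$ over $S$. By Section \ref{sect-models} it is an isomorphism in codimension $1$ and acts on $N^1(X/S)$. The use of translations in the next proof follows \cite{Kawamata,Li}.

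\begin{proposition} \label{prop-cover}
There is a cone $\Pi\subset N^1(X/S)$, spanned by finitely many effective divisors, such that $\Aut(Y)\cdot\Pi$ contains every class whose restriction to $Y$ is ample.
\end{proposition}
{\bf Proof:} Let $W\subset N^1(X/S)$ be the subspace spanned by the prime divisors not dominating $S$. Each of them is a component of the pullback of an effective Cartier divisor on $S$. So $W$ is spanned as a cone by finitely many effective divisors, and we can work modulo $W$. If $\dim Y=0$ we are done. Otherwise, note that taking closures gives an equivariant surjection $\Pic(Y)\otimes\R\to N^1(X/S)/W$.

Let $E_1,\ldots,E_r$ be effective divisors on $Y$ spanning the fundamental domain of Corollary \ref{cor-generic}. The rule $b\mapsto(\xi\mapsto\phi_\xi(b))$ maps $B(K)\otimes\R$ to the finite-dimensional space $\Hom(N^1(Y),N^1(X/S)/W)$. Choose $b_1,\ldots,b_h\in B(K)$ whose images span its image.

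Let $D$ be an $\R$-divisor on $X$ whose restriction has class $\xi\in\Amp(Y)$. After applying an element of $\Aut(Y)$, we have $\xi=\sum t_i[E_i]$ with $t_i\geq0$. The difference $D|_Y-\sum t_iE_i$ is numerically trivial, so it lies in $P(K)\otimes\R$. By Corollary \ref{cor-translations} there are real numbers $\beta_j$ such that, modulo $W$,
\begin{align*}
D=\sum_it_iE_i+\phi_\xi\Big(\sum_j\beta_jb_j\Big)=\sum_it_i\Big(E_i+\sum_j\beta_j\,\phi_{E_i}(b_j)\Big).
\end{align*}
Acting by $B(K)$ changes the $\beta_j$ by arbitrary integers, so we can assume $0\leq\beta_j\leq1$. Each term in brackets on the right is then a convex combination of the effective divisors $b^*E_i$, where $b$ runs over the $2^h$ sums of distinct $b_j$. Take $\Pi$ to be spanned by $W$ and the closures of these divisors. QED

\medskip

We now prove Theorems \ref{theorem-main} and \ref{theorem-general}. Each $g\in\Aut(Y)$ makes $X$ into a model of itself with ample cone $g^*\Amp(X/S)$. Two elements give the same model exactly when they differ by an element of $\Aut(X/S)$. By Theorem \ref{theorem-models}, only finitely many of these models have an ample class in $\Pi$. Let them be given by $g_1,\ldots,g_m$. By Corollary \ref{cor-polyhedral}, each of the cones
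\begin{align*}
(g_i^*)^{-1}\Pi\cap\Nef(X/S)
\end{align*}
is rational polyhedral. So is their sum $\Pi'$, which lies in $\Nef^e(X/S)$.

Proposition \ref{prop-cover} gives $\Aut(X/S)\cdot\Pi'\supset\Amp(X/S)$. By Theorem \ref{theorem-looijenga}, the translates of $\Pi'$ fill $\Amp(X/S)_+$, and $\Aut(X/S)$ has a rational polyhedral fundamental domain on that cone. In particular $\Amp(X/S)_+\subset\Nef^e(X/S)$. Corollary \ref{cor-polyhedral} gives the opposite inclusion, which proves (1).

For (2), let $X'\to S$ be a Calabi--Yau fibration with generic fibre isomorphic to $Y$. An isomorphism of generic fibres makes $X'$ a model of $X$, and its ample classes restrict to ample classes on $Y$. By Proposition \ref{prop-cover} we can choose the isomorphism so that $\Amp(X'/S)$ meets $\Pi$. Theorem \ref{theorem-models} leaves finitely many possibilities for $X'$. QED Theorems \ref{theorem-main} and \ref{theorem-general}

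\end{document}
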